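\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\allowdisplaybreaks

\begin{document}

\title[LDPs for deterministic projections of $\ell_p^n$-balls]{Large deviations for high-dimensional\\ deterministic projections of $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

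\begin{abstract}
Alonso-Guti\'errez, Prochno and Th\"ale found the large deviations of the Euclidean norm of a uniform point of the $\ell_p^n$-ball projected onto a random subspace. We remove the randomness of the subspace. For $p\neq2$, a deterministic sequence of projections $P_n$ of rank $\lambda n+o(n)$, $0<\lambda<1$, reproduces the exponential rates of the random model if and only if $\sum_{i,j}(P_n-\lambda I)_{ij}^4=o(n)$. This holds on the whole lower tail and, for $p>2$, up to an explicit level in the upper tail, where some restriction is shown to be unavoidable. For $p<2$ we obtain the large deviation principle at speed $n^{p/2}$ for arbitrary subspaces, and we show that random subspaces have the largest possible rates at both speeds. On the lower tail the criterion is sufficient for all $1$-symmetric convex bodies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

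Typical low-dimensional marginals of an isotropic convex body are close to Gaussian \cite{Kla}. On the scale of the central limit theorem a projection therefore retains almost nothing of the body. It retains much more on the scale of large deviations, as Gantert, Kim and Ramanan \cite{GKR} showed for one-dimensional random projections of the unit ball $\B_p^n$ of $\ell_p^n$.

Projections of growing dimension were first treated by Alonso-Guti\'errez, Prochno and Th\"ale \cite{APT}. Let $X^{(n)}$ be uniform on $\B_p^n$, let $\bar P_n$ be the orthogonal projection onto an independent Haar distributed subspace of dimension $k_n$, where $k_n/n\to\lambda$, and put
\[
\bar Y_n:=n^{\frac1p-\frac12}|\bar P_nX^{(n)}|,
\]
with $|\cdot|$ the Euclidean norm. They proved a Large Deviation Principle (LDP) for $\bar\bY=(\bar Y_n)$, at speed $n$ if $p\geq2$, and at speed $n^{p/2}$ if $p<2$ and $\lambda>0$. Kim, Liao and Ramanan \cite{KLR} settled the case $p<2$, $\lambda=0$, and covered further bodies. These results average over the subspace. Lopatto, Ramanan and Xie \cite{LRX} obtained LDPs for almost every sequence of subspaces when $2\leq p<\infty$ and $k_n=o(n)$, and they list both $p<2$ and $\lambda>0$ as open problems. For the related spin glass on $\{-1,1\}^n$ with Haar distributed eigenvectors we refer to \cite{BS,FMWW,OAI}.

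All these works depend on the Haar measure and give no information about any particular subspace of proportional dimension. Our aim is to decide which subspaces behave like random ones. Thus, let $E_n\subset\R^n$ be \emph{deterministic} subspaces of dimension $k_n$, let $P_n$ be the orthogonal projections onto them, and define $\bY=(Y_n)$ by
\[
Y_n:=n^{\frac1p-\frac12}|P_nX^{(n)}|.
\]
Unless stated otherwise, $k_n/n\to\lambda\in(0,1)$.

\begin{df}
The sequence $(E_n)$, or $(P_n)$, is called {\rm incoherent} if
\[
\sum_{i,j=1}^n(P_n-\lambda I)_{ij}^4=o(n).
\]
\end{df}

Equivalently, for each $\delta>0$ only $o(n)$ entries of $P_n-\lambda I$ exceed $\delta$ in absolute value. An example with $\lambda=\frac12$ is $P_n=\frac12(I+H_n)$, where $H_n$ is the discrete sine transform, with entries $\sqrt{2/(n+1)}\sin(\pi ij/(n+1))$.

We say that $\bY$ has \emph{rate $c$ at $y$} if
\[
\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\log\Pro(|Y_n-y|<\delta)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\Pro(|Y_n-y|<\delta)=-c.
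\]
To describe the rates, let $Z_1$ have a density proportional to $e^{-|x|^p/p}$, or be uniform on $[-1,1]$ if $p=\infty$. Put $m:=\E Z_1^2$, so that $y_0:=\sqrt{\lambda m}$ is the typical value of $Y_n$. Let $D_p:=(-\infty,0)$ for $p<2$ and $D_p:=(-\infty,0)\cup(0,1/m)$ for $p>2$. Define
\begin{align*}
\psi(b)&:=\log\E e^{bZ_1^2/2},&\cD(\alpha)&:=\tfrac\lambda2\log\tfrac\lambda\alpha+\tfrac{1-\lambda}2\log\tfrac{1-\lambda}{1-\alpha},\\
\Phi(\beta)&:=\max_{0<\alpha<1}\big[\psi(\alpha\beta)-\cD(\alpha)\big],&\omega(u)&:=\sup_{t>0}\big[\tfrac u2t^{2/p}-\tfrac1p(t-1-\log t)\big],
\end{align*}
where $\omega(u)=u/2$ if $p=\infty$, and
\[
\cI_p(y):=\sup_{\beta\in D_p}\big[\omega(\beta y^2)-\Phi(\beta)\big].
\]
We shall see that $\Phi$ is differentiable on $D_p$. Finally, let $y_*:=y_0$ for $p<2$ and
\[
y_*:=\sup_{0<\beta<1/m}\frac{\sqrt{2\Phi'(\beta)}}{(1+2\beta\Phi'(\beta))^{1/p}}\qquad\text{for }p>2.
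\]

\begin{thm}\label{thm:main}
Let $p\in[1,\infty]$, $p\neq2$. Then $\bar\bY$ has rate $\cI_p(y)$ at every $y\in(0,y_*)$, and the following assertions are equivalent.
\begin{itemize}
\item[(i)] The sequence $(E_n)$ is incoherent.
\item[(ii)] $\bY$ has rate $\cI_p(y)$ at every $y\in(0,y_*)$.
\item[(iii)] For some $\delta>0$, $\bY$ has rate $\cI_p(y)$ at every $y\in(y_0-\delta,y_0)$.
\end{itemize}
If $p>2$, then $y_*>y_0$, and there is no deterministic sequence $(E_n)$ for which $\bY$ satisfies the LDP of $\bar\bY$ on the whole half-line.
\end{thm}

In particular, for $p>2$ the function $\cI_p$ agrees on $(0,y_*)$ with the rate function of \cite[Theorem 1.1]{APT}. The case $p=2$ is excluded because then the law of $Y_n$ depends only on $n$ and $k_n$. The last assertion of the theorem shows that the upper tail has to be restricted. We do not determine the largest interval on which (ii) holds for $p>2$: the level $y_*$ is the point where the convexity used in our proof ends.

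For $p<2$ no such question remains, and we can treat arbitrary subspaces. Let $\varrho_n:=\max_{x\in\B_p^n}|P_nx|$ be the circumradius of the projected ball.

\begin{thm}\label{thm:small}
Let $p\in[1,2)$ and let $(E_n)$ be arbitrary.
\begin{itemize}
\item[(a)] Here $\lambda=1$ is also allowed. The sequence $\bY$ satisfies an LDP with speed $n^{p/2}$ if and only if $\varrho:=\lim\varrho_n$ exists. The rate function is
\[
y\mapsto\begin{cases}\frac1p\big(\frac{y^2-\lambda m}{\varrho^2}\big)^{p/2}&:y\geq y_0\\+\infty&:\text{otherwise}.\end{cases}
\]
\item[(b)] For all $y\in(0,y_0)$ and $\delta>0$,
\[
\liminf_{n\to\infty}\frac1n\log\Pro(|Y_n-y|<\delta)\geq-\cI_p(y).
\]
If $\bY$ has rate $\cI_p(y)$ at a single point $y\in(0,y_0)$, then $(E_n)$ is incoherent.
\end{itemize}
\end{thm}

Testing on basis vectors and applying the Riesz--Thorin theorem gives
\[
\frac{k_n}n\leq\varrho_n^2\leq\lambda+\max_{i,j}|(P_n-\lambda I)_{ij}|^{\frac2p-1}.
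\]
For Haar subspaces the last term is small outside an event of probability $e^{-cn}$. Hence \cite[Theorem 1.2]{APT} is the extreme case $\varrho^2=\lambda$ of part (a). (The constant is $m=p^{2/p}\Gamma(3/p)/\Gamma(1/p)$; the factor $p^{p/2}$ in the arXiv version of \cite{APT} is a misprint.) At both speeds, then, random subspaces have the largest possible rates.

This has a geometric consequence. Finding the minimal central sections of $\B_p^n$, $p<2$, in intermediate dimensions is a well-known problem, see \cite{NT}. In proportional dimension we can solve it up to a factor $e^{o(n)}$.

\begin{cor}\label{cor}
If $p\in[1,2)$ and $(E_n)$ is incoherent, then
\[
\vol_{k_n}(\B_p^n\cap E_n)=e^{o(n)}\min_{\dim E=k_n}\vol_{k_n}(\B_p^n\cap E).
\]
\end{cor}

The sufficiency of incoherence is not special to $\ell_p^n$-balls. A set, function or law on $\R^n$ is \emph{$1$-symmetric} if it is invariant under permutations and sign changes of the coordinates. Orlicz and Lorentz balls are examples.

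\begin{thm}\label{thm:sym}
Let $\xi^{(n)}$ be uniform on a $1$-symmetric convex body $K_n\subset\R^n$, scaled so that $(1,\ldots,1)\in\partial K_n$. If $(E_n)$ is incoherent, then for every $y>0$,
\[
\Pro\big(|P_n\xi^{(n)}|\leq y\sqrt n\big)=e^{o(n)}\,\Pro\big(|\bar P_n\xi^{(n)}|\leq y\sqrt n\big).
\]
\end{thm}

A few words on the proofs and their sources are in order. The product representation of \cite{APT} needs rotation invariance and is not available here. We write the Laplace transform of $|P_n\xi|^2$ as a strongly log-concave integral over $E_n$ or $E_n^\perp$, and we evaluate it by a bounded number of steps of a Langevin algorithm. Langevin dynamics serve a similar purpose for Haar matrices in \cite{FMWW}. The iterates are functions of asymptotically Gaussian fields, built as in orthogonal approximate message passing \cite{MP}. Universality of such iterations was proved by moment methods in \cite{DLS,WZF}, for matrices with random signs and off-diagonal entries of size $n^{-1/2+o(1)}$. To reach the necessary and sufficient condition we use Gaussian integration by parts instead, in the spirit of \cite{Cha}. That deterministic orthogonal couplings should imitate random ones at high temperature was predicted for Ising spins in \cite{MPR,PP}. Theorem \ref{thm:small}(b) starts from the Gaussian mixture formula used for sections in \cite{ENT}, and part (a) follows the usual truncation method for stretched exponential sums, compare \cite{GRR}.

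Section \ref{sec:prelim} collects background material. Section \ref{sec:univ} proves the universality of Gaussian integrals over incoherent subspaces. Section \ref{sec:aux} studies the Laplace transforms, and Section \ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We often drop the index $n$. Constants $c,C>0$ never depend on $n$ or on the subspace. We write $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm, $A\circ A'$ for the entrywise product, $W_2$ for the quadratic Wasserstein distance, and $L_x:=\frac1n\sum_i\delta_{x_i}$ for $x\in\R^n$. Functions of real variables act on vectors coordinatewise. The letter $G$ denotes a standard Gaussian vector, independent of everything else. All asymptotic statements apply equally along subsequences.

\subsection{Large Deviation Principles}
We use the terminology of \cite{DZ}. By \cite[Lemma 4.1.23]{DZ}, every subsequence of a sequence of random variables in the compact space $[0,\infty]$ has a further subsequence satisfying an LDP with speed $n$. We call the rate functions $\cJ$ obtained in this way \emph{limit rate functions}. A diagonal argument shows that a sequence has rate $c$ at $y$ if and only if $\cJ(y)=c$ for each of its limit rate functions.

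For $x\neq0$, the ratio $V_n:=|\bar P_nx|^2/|x|^2$ has a beta distribution that does not depend on $x$. It satisfies an LDP with speed $n$ and rate function $\cD$, see \cite[Lemma 4.1]{APT}.

\subsection{Geometry of $\ell_p^n$-balls}
Let $Z=(Z_1,\ldots,Z_n)$ consist of independent copies of $Z_1$. For $p<\infty$, let $T_n$ be independent of $X^{(n)}$ with density proportional to $t^{n/p}e^{-nt/p}$ on $(0,\infty)$. For $p=\infty$ put $T_n=1$. Computing the density gives the following variant of the Schechtman--Zinn representation \cite{SZ}:
\begin{equation}\label{eq:SZ}
Z\overset d=(nT_n)^{1/p}X^{(n)},\qquad\text{so that}\qquad|P_nZ|^2\overset d=nT_n^{2/p}Y_n^2.
\end{equation}

If $p<2$, then $Z\overset d=D^{1/2}G$, where $D$ is diagonal with i.i.d.\ positive, non-constant entries $D_i$, see \cite{ENT}. Hence
\begin{equation}\label{eq:mix}
\E e^{-s|PZ|^2/2}=\E\det(I+sPD)^{-1/2},\qquad s>0.
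\end{equation}

If $p>2$ and $s\geq0$, let $\Lambda_s$ be the cumulant generating function of the law of $Z_1$ tilted by $e^{-sx^2/2}$. The GHS inequality \cite[Theorem 1.2]{EMN} says that the cumulant generating function of an even density $e^{-V}$, with $V\in C^1$ and $V'$ convex on $[0,\infty)$, has non-positive third derivative on $[0,\infty)$. Thus
\begin{equation}\label{eq:GHS}
0\leq\Lambda_s''\leq m_s:=\Lambda_s''(0),
\end{equation}
where $p=\infty$ follows by taking limits. Moreover, $\kappa:=\E Z_1^4-3m^2<0$. Indeed, the density of $Z_1$ minus the centered Gaussian density of variance $m$ has the sign pattern $-,+,-$ on $(0,\infty)$.

\subsection{Gaussian and concentration tools}
We shall use the following facts.
\begin{itemize}
\item[(T1)] Let $G'$ be an independent copy of $G$ and $G^\theta:=\theta G+\sqrt{1-\theta^2}G'$. For smooth Lipschitz functions $f,\tilde f$,
\[
\Cov(f(G),\tilde f(G))=\int_0^1\E\langle\nabla f(G),\nabla\tilde f(G^\theta)\rangle\dif\theta.
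\]
Also, $\E|f(G)-\E f(G)|^q\leq C\,\E|\nabla f(G)|^q$ for $q\in\{2,4\}$ and smooth $f$.
\item[(T2)] Let $\pi\propto e^{-U}$ be an even probability measure on $\R^k$ with $U-\gamma|\cdot|^2/2$ convex, $\gamma>0$. By \cite{BL}, $\Var_\pi f\leq\gamma^{-1}\int|\nabla f|^2\dif\pi$, so the covariance matrix is at most $I/\gamma$; evenness is not needed for this. If $\gamma I\preceq\nabla^2U\preceq I$ and $0<\eta\leq1$, then the iterates $x^0=0$, $x^{t+1}=x^t-\eta\nabla U(x^t)+\sqrt{2\eta}\,g^{t+1}$, with independent standard Gaussian vectors $g^t$, satisfy \cite[Theorem 1]{DK}
\[
W_2(\operatorname{law}x^t,\pi)\leq(1-\gamma\eta)^t\sqrt{k/\gamma}+2\gamma^{-1}\sqrt{\eta k}.
\]
\item[(T3)] If $f$ is $L$-Lipschitz on $\mathcal{SO}(n)$ with its Hilbert--Schmidt geodesic metric, then $\log\E e^{t(f-\E f)}\leq Ct^2L^2/n$ under the Haar measure, for all $t\in\R$ \cite[Chapter 5]{Mec}.
\item[(T4)] If $\xi$ has independent centered coordinates of subgaussian norm at most $L$, then the Hanson--Wright inequality \cite{RV} gives $\log\E e^{t(|P\xi|^2-\E|P\xi|^2)}\leq Ct^2L^4n$ for $|t|\leq cL^{-2}$.
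\item[(T5)] If $S(G)$ and $e^{S(G)}$ are integrable and $(w_t)$ is a Brownian motion, then
\[
\log\E e^{S(G)}=\sup_u\E\Big[S\Big(w_1+\int_0^1u_t\dif t\Big)-\frac12\int_0^1|u_t|^2\dif t\Big],
\]
where $u$ runs over the square integrable progressively measurable processes \cite{BD,HW}.
\end{itemize}

\section{Gaussian integrals over incoherent subspaces}\label{sec:univ}

The following theorem takes the place of the probabilistic representation in \cite{APT}.

\begin{thm}\label{thm:univ}
Fix $\vartheta<1$. Let $S_n:\R^n\to\R$ be smooth and $1$-symmetric, with $S_n(0)=0$ and $0\preceq\nabla^2S_n\preceq\vartheta I$. If $(P_n)$ is incoherent, then
\[
\log\E e^{S_n(P_nG)}=\log\E e^{S_n(\bar P_nG)}+o(n).
\]
\end{thm}

Throughout this section $(P_n)$ is incoherent and $B:=P_n-\lambda I$. Then $B$ has operator norm at most $1$ and
\begin{equation}\label{eq:B}
B^2=aB+bI,\qquad a:=1-2\lambda,\quad b:=\lambda(1-\lambda).
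\end{equation}

\subsection{Alternating products}
Let $g$ be a standard Gaussian vector whose dimension may depend on $n$. A sequence of random matrices $D=\diag(d_1(g),\ldots,d_n(g))$ is called \emph{regular} if $|d_i|\leq C$, the map $g\mapsto d(g)\in\R^n$ is smooth and $C$-Lipschitz, and $\sum_i|\E d_i-\bar d|=o(n)$ for some constant $\bar d$. It is \emph{centered} if $\bar d=0$. Fix a unital algebra $\mathcal A$ of regular sequences. A \emph{word} of length $r\geq0$ is a product
\[
W=BD_1BD_2\cdots D_rB
\]
with centered $D_1,\ldots,D_r\in\mathcal A$. Words have bounded operator norm, and the transpose of a word is a word.

\begin{lemma}\label{lem:words}
Let $W,W'$ be words and let $D\in\mathcal A$. Then
\begin{itemize}
\item[(a)] $\E\sum_{i,j}W_{ij}^4=o(n)$, and in particular $\E\sum_i|W_{ii}|=o(n)$;
\item[(b)] $\E\sum_i|(WDW')_{ii}-\gamma|=o(n)$ for some constant $\gamma\in\R$.
\end{itemize}
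\end{lemma}

\begin{proof}
(a) We use induction on the length $r$. For $r=0$ the claim is incoherence. Let $r\geq1$. For each $s\leq r$ write $W=A^sD_s\tilde A^s$ with shorter words $A^s,\tilde A^s$. Then $\nabla W_{ij}=\sum_{s,l}A^s_{il}\tilde A^s_{lj}\nabla d^s_l$, and the Jacobian of $d^s$ has bounded operator norm. By (T1) and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{i,j}\E|W_{ij}-\E W_{ij}|^4&\leq C\sum_s\E\sum_{i,j}\Big(\sum_l(A^s_{il})^2(\tilde A^s_{lj})^2\Big)^2\\
&\leq C\sum_s\E\sum_{i,j,l}(A^s_{il})^2(\tilde A^s_{lj})^4\leq C\sum_s\E\sum_{l,j}(\tilde A^s_{lj})^4=o(n).
\end{align*}
Since the entries of $W$ are bounded, it remains to show that $\|\E W\|_{\rm HS}^2=o(n)$.

Write $W=VD_rB$. Then $\E W=(\E V\,\E D_r+R)B$ with $R_{ij}=\Cov(V_{ij},d^r_j)$, and $\|\E D_r\|_{\rm HS}^2=o(n)$ because $D_r$ is centered. Now split $V=A^sD_s\tilde A^s$ for $s<r$. By (T1),
\[
R=\sum_{s<r}\int_0^1\E\big[A^s(\tilde A^s\circ N^{s,\theta})\big]\dif\theta,\qquad N^{s,\theta}_{lj}:=\langle\nabla d^s_l(g),\nabla d^r_j(g^\theta)\rangle.
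\]
The matrix $N^{s,\theta}$ has bounded operator norm, so the fourth powers of its entries sum to at most $Cn$. Therefore
\[
\E\|A^s(\tilde A^s\circ N^{s,\theta})\|_{\rm HS}^2\leq C\sqrt n\,\Big(\E\sum_{l,j}(\tilde A^s_{lj})^4\Big)^{1/2}=o(n),
\]
uniformly in $\theta$. This proves (a).

(b) We use induction on the sum of the lengths. The product $W(D-\bar dI)W'$ is a word, so by (a) it suffices to treat $WW'$. Write $W=AB$ and $W'=BA'$. Here $A$ is $I$ or of the form $W_1D_1$, and $A'$ is $I$ or of the form $D_1'W_1'$, with shorter words $W_1,W_1'$. By \eqref{eq:B}, $WW'=aABA'+bAA'$, and $ABA'$ is a word. The product $AA'$ is one of $I$, $W_1D_1$, $D_1'W_1'$ and $W_1(D_1D_1')W_1'$. The second and third cases are covered by (a), and the fourth by the induction hypothesis.
\end{proof}

\subsection{Asymptotically Gaussian fields}
Call a function of finitely many real variables \emph{admissible} if it is smooth, satisfies $f(-v)=-f(v)$, and has bounded derivatives of every positive order. Let $g=(g^1,\ldots,g^M)$ consist of independent standard Gaussian vectors in $\R^n$, the \emph{inputs}. Given admissible functions $f_1,\ldots,f_N$ that do not depend on $n$, define the \emph{fields}
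\[
h^q:=Bf_q(g,h^1,\ldots,h^{q-1})\in\R^n,\qquad q=1,\ldots,N.
\]
Let $\mathsf g$ be standard Gaussian in $\R^M$. Let $\mathsf h$ be the centered Gaussian vector in $\R^N$, independent of $\mathsf g$, whose covariance is defined recursively by
\begin{equation}\label{eq:SE}
\E\,\mathsf h^q\mathsf h^r=b\,\E f_q(\mathsf g,\mathsf h)f_r(\mathsf g,\mathsf h).
\end{equation}
We call $(f_1,\ldots,f_N)$ a \emph{scheme} if
\begin{equation}\label{eq:div}
\E\,\partial_{h^r}f_q(\mathsf g,\mathsf h)=0\qquad\text{for all }r<q.
\end{equation}
This notion depends on $\lambda$, but not on $(P_n)$. Each field is an odd, $C$-Lipschitz function of $g$. Hence the vectors $v_i:=(g_i,h_i)\in\R^{M+N}$ are centered and uniformly subgaussian.

\begin{proposition}\label{prop:SE}
For every scheme and every continuous function $\varphi$ of polynomial growth,
\[
\sum_{i=1}^n|\E\varphi(v_i)-\E\varphi(\mathsf g,\mathsf h)|=o(n).
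\]
\end{proposition}

\begin{proof}
Inputs have depth $0$, and the depth of $h^q$ is one more than the largest depth of a variable on which $f_q$ depends. We use induction on the maximal depth $L$, for all schemes at once. The case $L=0$ is trivial.

Fix $\theta\in[0,1]$. Take the fields of depth less than $L$, computed once from $g$ and once from $g^\theta$. Together they form a scheme of depth less than $L$ with inputs $(g,g')$. Indeed, by \eqref{eq:SE} each of the two copies keeps its Gaussian law, so \eqref{eq:div} is preserved. Let $\mathcal A$ consist of the diagonal matrices obtained by applying a bounded smooth function with bounded derivatives to the coordinates of this doubled scheme. By the induction hypothesis, $\mathcal A$ is an algebra of regular sequences.

The Jacobian of $h^q$ with respect to $g^j$ satisfies
\[
\frac{\partial h^q}{\partial g^j}=B\diag(\partial_{g^j}f_q)+\sum_{r<q}B\diag(\partial_{h^r}f_q)\frac{\partial h^r}{\partial g^j}.
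\]
By \eqref{eq:div} it is a finite sum of products $WD$ of a word and an element of $\mathcal A$, whether it is evaluated at $g$ or at $g^\theta$. For two components $v^\mu,v^\nu\in\R^n$ of $(g,h)$ put
\[
M^{\mu\nu}(\theta):=\sum_j\frac{\partial v^\mu}{\partial g^j}(g)\,\frac{\partial v^\nu}{\partial g^j}(g^\theta)^{\mathsf T}.
\]
For two inputs this matrix is $\delta_{\mu\nu}I$. For an input and a field it is a sum of terms $WD$ or $DW$. For two fields it is a sum of terms $WDW'$. By (T1), for bounded smooth $\varphi$ with bounded gradient,
\[
\E\,v_i^\nu\varphi(v_i)=\sum_\mu\int_0^1\E\big[\partial_\mu\varphi(v_i)M^{\mu\nu}_{ii}(\theta)\big]\dif\theta.
\]
Lemma \ref{lem:words} and dominated convergence give a constant matrix $\Gamma$ and numbers $\eps_{n,i}\geq0$, independent of $\varphi$, such that $\sum_i\eps_{n,i}=o(n)$ and
\[
\Big|\E\,v_i^\nu\varphi(v_i)-\sum_\mu\Gamma_{\mu\nu}\E\,\partial_\mu\varphi(v_i)\Big|\leq\eps_{n,i}\|\nabla\varphi\|_\infty.
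\]
The input block of $\Gamma$ is the identity, and its mixed blocks vanish.

If $\eps_{n,i_n}\to0$, then every weak limit point of $v_{i_n}$ satisfies this identity without error. Taking trigonometric $\varphi$ shows that it is centered Gaussian with covariance $\Gamma$. The uniform subgaussian bound now yields the assertion, with this Gaussian law in place of the law of $(\mathsf g,\mathsf h)$.

It remains to identify the field block of $\Gamma$. By \eqref{eq:B},
\[
\tfrac1n\E\langle h^q,h^r\rangle=\tfrac an\E\langle f_q,h^r\rangle+\tfrac bn\E\langle f_q,f_r\rangle.
\]
The arguments of $f_q$ and $f_r$ have the asserted limit law by the induction hypothesis. The first term on the right tends to $0$ by Gaussian integration by parts and \eqref{eq:div}. The second tends to the right-hand side of \eqref{eq:SE}.
\end{proof}

Schemes are stable under multiplication by $P$. Let $u=F(g,h)$ with $F$ admissible, put $c_r:=\E\,\partial_{h^r}F(\mathsf g,\mathsf h)$, and append $f_{N+1}:=F-\sum_rc_rh^r$. The result is again a scheme, and by \eqref{eq:B},
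\begin{equation}\label{eq:closure}
Pu=\lambda u+h^{N+1}+\sum_{r\leq N}c_r\big(ah^r+bf_r(g,h)\big).
\end{equation}
Thus $Pu$ is an admissible function of the enlarged scheme, and this function does not depend on $(P_n)$.

\subsection{Proof of Theorem \ref{thm:univ}}
Put $\cF(P):=\log\E e^{S(PG)}$. Let $\pi_P$ be the probability measure on the range of $P$ with density proportional to $e^{S(x)-|x|^2/2}$. It is even, and (T2) applies with $\gamma=1-\vartheta$.

\emph{Step 1. Two incoherent sequences satisfy $\cF(P)-\cF(P')=o(n)$.} Replace $S$ by $\tau S$, differentiate in $\tau\in[0,1]$ and use dominated convergence. This reduces the claim to $\int S\dif\pi_P-\int S\dif\pi_{P'}=o(n)$. By symmetry and the bound $|\nabla S(x)|\leq|x|$,
\begin{equation}\label{eq:SLip}
|S(x)-S(x')|\leq(|x|+|x'|)\sqrt n\,W_2(L_x,L_{x'})\leq(|x|+|x'|)\,|x-x'|.
\end{equation}
In view of (T2), it is enough to show that $\E S(x^t)-\E S(x'^t)=o(n)$ for fixed $\eta$ and $t$. Here
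\[
x^0=0,\qquad x^{t+1}=(1-\eta)x^t+P\big(\eta\nabla S(x^t)+\sqrt{2\eta}\,g^{t+1}\big),
\]
and $x'^t$ is defined in the same way from $P'$.

Consider first $u=F(g,h)$ for some scheme and some admissible $F$, and let $\nu$ be the law of $F(\mathsf g,\mathsf h)$. For Lipschitz $\varphi$, the average $\int\varphi\dif L_u$ has variance $O(1/n)$, and its mean tends to $\int\varphi\dif\nu$ by Proposition \ref{prop:SE}. The fourth moments of the $u_i$ are bounded, so
\begin{equation}\label{eq:emp}
\E W_2(L_u,\nu)^2\to0.
\end{equation}
Choose deterministic $z\in\R^n$ with $W_2(L_z,\nu)\to0$. The map $\nabla S$ is $1$-Lipschitz and commutes with signed permutations. Hence $|\partial_iS(z)\pm\partial_jS(z)|\leq|z_i\pm z_j|$ for all $i,j$, and so $\nabla S(z)=\chi_n(z)$ for an odd $1$-Lipschitz function $\chi_n:\R\to\R$. Comparing $u$ with the nearest permutation of $z$ gives
\[
|\nabla S(u)-\chi_n(u)|\leq2\sqrt n\,W_2(L_u,L_z).
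\]
Along a subsequence $\chi_n$ converges locally uniformly. Given $\eps>0$, mollifying the limit yields an admissible $\chi$ with $\E|\nabla S(u)-\chi(u)|^2\leq\eps^2n$ for large $n$ in this subsequence. The same $\chi$ works for $P$ and for $P'$.

The map $x^t\mapsto x^{t+1}$ is $1$-Lipschitz. By \eqref{eq:closure} and induction on $t$, every subsequence therefore has a further subsequence, together with a scheme and an admissible $F$, such that
\[
\E|x^t-F(g,h)|^2\leq t^2\eps^2n\qquad\text{and}\qquad\E|x'^t-F(g,h')|^2\leq t^2\eps^2n,
\]
where the fields $h'$ are built from $P'$. By \eqref{eq:SLip} and \eqref{eq:emp}, $|\E S(x^t)-\E S(x'^t)|\leq C_t\eps n+o(n)$ along it. Since $\eps$ and the original subsequence were arbitrary, Step 1 is complete.

\emph{Step 2. Comparison with the Haar average.} Write $\bar P=OP_0O^{\mathsf T}$ with $O$ Haar distributed on $\mathcal{SO}(n)$. The function $O\mapsto\cF(\bar P)=\log\E_Ge^{S(OP_0G)}$ has derivative $\int\langle\nabla S(x),Ax\rangle\dif\pi_{\bar P}$ in a tangent direction $AO$. By (T2) and the Cauchy--Schwarz inequality, this is at most $\sqrt n\|A\|_{\rm HS}/(1-\vartheta)$. By (T3), $\cF(\bar P)-\log\E e^{\cF(\bar P)}$ is bounded in probability.

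Applied to the entries of $\bar P$, (T3) also gives $\E\sum_{i,j}(\bar P-\frac knI)_{ij}^4\leq C$. Hence there is a deterministic incoherent sequence $(P_n')$ with $\cF(P_n')=\log\E e^{S(\bar P_nG)}+O(1)$. Step 1 finishes the proof.\hfill$\Box$

\section{Proof of auxiliary results on Laplace transforms}\label{sec:aux}

From now on $p\neq2$ and
\[
\Phi_n(\beta):=\frac1n\log\E e^{\beta|P_nZ|^2/2},\qquad\beta\in D_p.
\]
For the random projection, Varadhan's lemma gives
\begin{equation}\label{eq:ann}
\frac1n\log\E e^{\beta|\bar P_nZ|^2/2}=\frac1n\log\E e^{n\psi(\beta V_n)}\to\Phi(\beta).
\end{equation}

\subsection{Incoherent subspaces}

\begin{lemma}\label{lem:lap}
Let $\xi=\xi^{(n)}$ have a $1$-symmetric log-concave density, and suppose that $\E e^{\|\xi\|_1/2}\leq e^{C_0n}$. If $(P_n)$ is incoherent, then for every $s>0$,
\[
\log\E e^{-s|P_n\xi|^2/2}=\log\E e^{-s|\bar P_n\xi|^2/2}+o(n).
\]
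\end{lemma}

\begin{proof}
Given $L,\delta>0$, there is an $R$ such that at most $e^{\delta n}$ integer points have $\ell_1$-norm at most $Ln/R$. Rounding towards zero, we cover $Ln\B_1^n$ by at most $e^{\delta n}$ translates of $[-R,R]^n$. The integral of an even log-concave function over such a translate is largest for the centered one. Hence, for every projection $P$ and every $s\geq0$,
\begin{equation}\label{eq:cover}
\E e^{-s|P\xi|^2/2}\leq e^{(C_0-L/2)n}+e^{\delta n}\,\E\big[e^{-s|P\xi|^2/2};\|\xi\|_\infty\leq R\big].
\end{equation}
The choice $s=0$, $L=2C_0+2$ bounds $\Pro(\|\xi\|_\infty\leq R)$ from below. It shows that, for some $R_\delta$,
\begin{equation}\label{eq:below}
\E e^{-s|P\xi|^2/2}\geq\tfrac12e^{-\delta n-sR_\delta^2n/2}.
\end{equation}
Now fix $s>0$. By \eqref{eq:below} we may choose $L$ so that the first term on the right of \eqref{eq:cover} is at most half of the left-hand side. Inserting the factor $e^{-\eps|\xi|^2/2}$ with $\eps=\delta/R^2$ then changes $\E e^{-s|P\xi|^2/2}$ by a factor of at most $2e^{2\delta n}$, uniformly in $P$.

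It thus suffices to prove the claim with this factor inserted. Let $\E'$ refer to the law of $\xi$ tilted by $e^{-(s+\eps)|\xi|^2/2}$, and put $S(x):=\log\E'e^{\sqrt s\langle x,\xi\rangle}$. Then
\begin{equation}\label{eq:HS}
\E e^{-s|P\xi|^2/2-\eps|\xi|^2/2}=\E e^{-(s+\eps)|\xi|^2/2}\cdot\E e^{S((I-P)G)}.
\end{equation}
By (T2), $0\preceq\nabla^2S\preceq\frac s{s+\eps}I$. The sequence $(I-P_n)$ is incoherent with parameter $1-\lambda$, so Theorem \ref{thm:univ} applies.
\end{proof}

\begin{cor}\label{cor:lap}
If $(P_n)$ is incoherent, then $\Phi_n\to\Phi$ on $D_p$.
\end{cor}

\begin{proof}
For $\beta<0$ combine Lemma \ref{lem:lap} with \eqref{eq:ann}. For $p>2$ and $0<\beta<1/m$ we have $\E e^{\beta|PZ|^2/2}=\E e^{S(PG)}$ with $S(x)=\sum_i\Lambda_0(\sqrt\beta x_i)$. By \eqref{eq:GHS}, Theorem \ref{thm:univ} applies with $\vartheta=\beta m$.
\end{proof}

\subsection{Arbitrary subspaces: the case $p<2$}

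\begin{lemma}\label{lem:p<2}
Let $p<2$ and $s>0$. Every sequence $(P_n)$ satisfies $\liminf\Phi_n(-s)\geq\Phi(-s)$. If $\Phi_n(-s)\to\Phi(-s)$, then $(P_n)$ is incoherent.
\end{lemma}

\begin{proof}
Let $\alpha$ be a maximizer in the definition of $\Phi(-s)$. With $D$ as in \eqref{eq:mix}, put $M:=P/\alpha-I$ and $U:=\alpha sD(I+\alpha sD)^{-1}$. Then $I+sPD=(I+MU)(I+\alpha sD)$. Let $\tilde\E$ refer to the product law obtained by tilting each $D_i$ with the weight $(1+\alpha sD_i)^{-1/2}$, whose mean is $e^{\psi(-\alpha s)}$. By \eqref{eq:mix} and Jensen's inequality,
\[
\Phi_n(-s)\geq\psi(-\alpha s)-\frac1{2n}\tilde\E\log\det(I+MU).
\]
The determinant is positive for $U_i\in(0,1)$ and affine in each $U_i$, so its logarithm is concave in each variable.

Let $\tau:=\tilde\E U_1$, and let $\sigma$ be a diagonal matrix of independent random signs. Conditioning on $\{U_1>\tau\}$ and its complement shows that $U_1$ dominates a non-degenerate two-point law in the convex order. Hence it dominates $\tau+\eps\sigma_1$ for all small $\eps\geq0$. Replacing the $U_i$ one at a time, we get
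\[
\tilde\E\log\det(I+MU)\leq\log\det(I+\tau M)+\E\log\det(I+\eps K\sigma).
\]
Here $K:=(I+\tau M)^{-1}M=c_1P-c_2I$, with constants $c_1,c_2>0$ independent of $n$. Since $\alpha(1-\tau+\tau/\alpha)+(1-\alpha)(1-\tau)=1$, concavity of the logarithm gives
\[
\lim_{n\to\infty}\tfrac1n\log\det(I+\tau M)=\lambda\log(1-\tau+\tau/\alpha)+(1-\lambda)\log(1-\tau)\leq2\cD(\alpha).
\]
We expand $\log\det(I+\eps K\sigma)$ in powers of $\eps$. The odd terms have mean zero, and so
\begin{align*}
\Phi_n(-s)-\Phi(-s)\geq{}&\frac{\eps^2}{4n}\sum_iK_{ii}^2+\frac{\eps^4}{8n}\Big(\sum_{i,j}K_{ij}^4+2\sum_{i\neq j}K_{ii}K_{jj}K_{ij}^2\Big)\\
&-C\eps^6-o(1).
\end{align*}
The choice $\eps=0$ proves the first claim.

The last sum is bounded in absolute value by $C\sum_iK_{ii}^2$, so for small $\eps$ it is absorbed by the first sum. If the left-hand side tends to $0$, it follows that $\limsup\frac1n\sum_{i,j}K_{ij}^4\leq C\eps^2$ for all small $\eps>0$. Thus $\sum_{i,j}K_{ij}^4=o(n)$. In particular the trace of $K$ is $o(n)$, which forces $c_2=\lambda c_1$. Hence $K=c_1(P-\lambda I)$, and $(P_n)$ is incoherent.
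\end{proof}

\subsection{Arbitrary subspaces: the case $p>2$}

\begin{lemma}\label{lem:p>2}
Let $p>2$. If $\Phi_n(-s)\to\Phi(-s)$ for all small $s>0$, then $(P_n)$ is incoherent.
\end{lemma}

\begin{proof}
Put $Q:=I-P$. We use \eqref{eq:HS} with $\xi=Z$ and $\eps=0$, and we absorb the quadratic part of $\Lambda_s$ into the Gaussian measure. This gives
\[
n\Phi_n(-s)=n\psi(-s)-\tfrac{n-k}2\log(1-sm_s)+\log\E e^{S(G)},
\]
where now $S(x):=\sum_i\phi_s((Qx)_i)$, $\phi_s(x):=\Lambda_s(\varsigma x)-m_s\varsigma^2x^2/2$ and $\varsigma^2:=s/(1-sm_s)$. By \eqref{eq:GHS}, $-Cs\leq\phi_s''\leq0$. The derivatives of $\Lambda_s$ of orders $2$ to $6$ are cumulants of log-concave laws of bounded variance, and are therefore uniformly bounded. Taylor's formula yields
\begin{equation}\label{eq:taylor}
\phi_s(x)=\tfrac\kappa{24}s^2x^4+R_s(x),\qquad|R_s(x)|+|R_s'(x)|\leq Cs^3(1+x^6).
\end{equation}

We have $-Cs|z|^2\leq S(x+z)-S(x)-\langle\nabla S(x),z\rangle\leq0$. Insert this into (T5), use $|\int u|^2\leq\int|u|^2$, and optimize over $u$. By the Clark--Ocone formula, $\int_0^1\E|\E[\nabla S(w_1)\mid w_t]|^2\dif t=\Var S(G)$. We obtain
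\[
\frac{\Var S(G)}{2(1+2Cs)}\leq\log\E e^{S(G)}-\E S(G)\leq\frac{\Var S(G)}2.
\]
Now $\Cov((QG)_i^4,(QG)_j^4)=72Q_{ii}Q_{jj}Q_{ij}^2+24Q_{ij}^4$. By (T1) and \eqref{eq:taylor}, the sum $\sum_iR_s((QG)_i)$ has variance $O(s^6n)$. Consequently,
\[
\log\E e^{S(G)}=\sum_ie_s(Q_{ii})+\frac{\kappa^2s^4}{48}\sum_{i,j}\big(3Q_{ii}Q_{jj}Q_{ij}^2+Q_{ij}^4\big)+O(s^5n),
\]
where $e_s(v):=\E\phi_s(\sqrt vG_1)=\kappa s^2v^2/8+O(s^3)$ is continuous on $[0,1]$.

Subtract the same expansion for an incoherent sequence of the same ranks, which exists by Step 2 above. By the assumption and Corollary \ref{cor:lap}, the difference is $o(n)$ for each small $s$. Since $\kappa\neq0$, the terms of order $s^2$ give $\sum_iQ_{ii}^2=(1-\lambda)^2n+o(n)$. As $\sum_iQ_{ii}=n-k$, this means that $\sum_i(P_{ii}-\lambda)^2=o(n)$.

It follows that, for fixed $s$, the sums $\sum_ie_s(Q_{ii})$, $\sum_iQ_{ii}^4$ and $\sum_{i,j}Q_{ii}Q_{jj}Q_{ij}^2$ agree for the two sequences up to $o(n)$. For the third sum we used $\sum_jQ_{ij}^2=Q_{ii}$. What remains is $\limsup\frac1n\sum_{i\neq j}P_{ij}^4\leq Cs$, and we let $s\to0$.
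\end{proof}

\subsection{From Laplace transforms to rates}

\begin{lemma}\label{lem:reg}
Suppose that $\Phi_n\to F$ on $D_p$ along a subsequence. Then $F$ is continuously differentiable, and $0\leq2|\beta|F'(\beta)\leq\lambda$ for $\beta<0$. As $\beta\to0$, we have $F(\beta)\to0$ and $F'(\beta)\to\lambda m/2$.
\end{lemma}

\begin{proof}
Let $\beta=-s<0$. The law of $PZ$ tilted by $e^{-s|x|^2/2}$ satisfies the first part of (T2) on $E_n$ with $\gamma=s$. Hence $0\leq\Phi_n'(-s)\leq k/(2sn)$ and $0\leq\Phi_n''(-s)\leq s^{-2}$. For $p>2$ and $0<\beta<1/m$,
\[
e^{n\Phi_n(\beta)}=(2\pi\beta)^{-k/2}\int_{E_n}\exp\Big(-\frac{|x|^2}{2\beta}+\sum_i\Lambda_0(x_i)\Big)\dif x,
\]
and (T2) with $\gamma=1/\beta-m$ shows that $\Phi_n''$ is locally bounded, uniformly in $n$. This proves the first two claims.

By convexity it remains to show that $F(\beta)=\lambda m\beta/2+o(\beta)$. The lower bound is Jensen's inequality. For $p>2$ the upper bound follows from (T4). For $p<2$, the determinant in \eqref{eq:mix} is non-decreasing in each $D_i$. Replacing $D_i$ by $D_i\wedge L$ and applying (T4) gives $F(-s)\leq-s\lambda\E(D_1\wedge L)/2+C_Ls^2$ for small $s$, and $L$ is arbitrary.
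\end{proof}

By Corollary \ref{cor:lap}, the lemma applies in particular to $F=\Phi$. For $F$ as in the lemma put
\[
y_F(\beta):=\sqrt{2F'(\beta)}\,(1+2\beta F'(\beta))^{-1/p}.
\]
This function is continuous on $D_p$. It tends to $0$ as $\beta\to-\infty$ and to $y_0$ as $\beta\to0$. Hence it takes every value in $(0,y_0)$ on $(-\infty,0)$.

\begin{lemma}\label{lem:inv}
Let $\cJ$ be a limit rate function of $\bY$. Along the corresponding subsequence,
\begin{equation}\label{eq:var}
\Phi_n(\beta)\to F(\beta):=\max_y\big[\omega(\beta y^2)-\cJ(y)\big],\qquad\beta\in D_p,
\end{equation}
and the only maximizer is $y_F(\beta)$. Moreover, $\cJ(y_0)=0$. The same conclusions hold for $\bar\bY$, with $F=\Phi$.
\end{lemma}

\begin{proof}
Put $\omega_n(u):=\frac1n\log\E\exp(nuT_n^{2/p}/2)$. By \eqref{eq:SZ}, $e^{n\Phi_n(\beta)}=\E e^{n\omega_n(\beta Y_n^2)}$. Laplace's method gives $\omega_n(u)\to\omega(u)$ for $u\leq0$, and for all $u$ if $p>2$. The functions $y\mapsto e^{\omega_n(\beta y^2)}$ are monotone with a continuous limit. They therefore converge uniformly on $[0,\infty]$ if $\beta<0$, and on $[0,1]$ if $\beta>0$, in which case $Y_n\leq1$. Varadhan's lemma now gives \eqref{eq:var}.

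Let $y$ be a maximizer. The function $\beta'\mapsto\omega(\beta'y^2)-\cJ(y)$ touches $F$ from below at $\beta$, so $F'(\beta)=y^2\omega'(\beta y^2)$. For $p=\infty$ this says that $y=y_F(\beta)$. For $p<\infty$, the supremum defining $\omega(u)$ is attained at the unique solution $t$ of $ut^{2/p}=t-1$, and $\omega'(u)=t^{2/p}/2$. Thus $2F'(\beta)=y^2t^{2/p}$ and $t=1+2\beta F'(\beta)$, which again means that $y=y_F(\beta)$.

Letting $\beta\to0$ and using lower semicontinuity, we get $\cJ(y_0)=0$. For $\bar\bY$ the argument is identical, in view of \eqref{eq:ann}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:small}}

(a) By passing to subsequences and using the uniqueness of rate functions, it suffices to prove the LDP when $\varrho_n\to\varrho$. Note that $\varrho\geq\sqrt\lambda>0$. We have $\Pro(|T_n-1|>\delta)\leq2e^{-c(\delta)n}$. By \eqref{eq:SZ} and exponential equivalence, it is therefore enough to show that $|PZ|^2/n$ satisfies an LDP with speed $n^{p/2}$ and rate $(u/\varrho)^p/p$ at $\lambda m+u^2$, $u\geq0$, the rate being infinite below $\lambda m$.

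Put $L:=\log^2n$, $Z_i':=Z_i\mathbf 1_{\{|Z_i|\leq L\}}$ and $Z'':=Z-Z'$. For fixed $\eps\in(0,1)$ and large $n$, we have $\E\exp((1-\eps)|Z_1''|^p/p)\leq1+1/n$. Since $|PZ''|\leq\varrho_n\|Z''\|_p$,
\begin{equation}\label{eq:jump}
\Pro(|PZ''|\geq u\sqrt n)\leq\exp\Big(1-\frac{1-\eps}p\Big(\frac u{\varrho_n}\Big)^pn^{p/2}\Big).
\end{equation}
By (T4), $|PZ'|^2/n$ differs from $\lambda m$ by more than $\delta$ with probability at most $e^{-c(\delta)n/L^4}$ for large $n$. Given $Z''$, the $Z_i'$ are independent, symmetric and bounded by $L$. Hoeffding's inequality gives
\[
\Pro\big(|\langle Z',PZ''\rangle|>\delta n,\ |PZ''|\leq R\sqrt n\big)\leq2e^{-\delta^2n/(2L^2R^2)}.
\]
Together with \eqref{eq:jump} for $u=R\to\infty$, these bounds show that $|PZ|^2/n$ is exponentially equivalent to $\lambda m+|PZ''|^2/n$ at speed $n^{p/2}$. The upper bound of the LDP follows from \eqref{eq:jump}.

For the lower bound choose $z\in\R^n$ with $|Pz|=u\sqrt n$ and $\|z\|_p=u\sqrt n/\varrho_n$. Consider the symmetric set
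\[
A:=\big\{x:\big||Px|^2-\lambda mn\big|\leq\delta n,\ |\langle x,Pz\rangle|\leq\delta n\big\}.
\]
By Chebyshev's inequality, $\Pro(Z\in A)\to1$. On $z+A$, the quantity $|Px|^2/n$ is within $3\delta$ of $\lambda m+u^2$. For $p\leq2$ one has $\|x+z\|_p^p+\|x-z\|_p^p\leq2\|x\|_p^p+2\|z\|_p^p$. The symmetry of $A$ and the arithmetic-geometric mean inequality then give
\[
\Pro(Z\in z+A)\geq e^{-\|z\|_p^p/p}\,\Pro(Z\in A),
\]
which is the required bound.

(b) Let $\cJ$ be a limit rate function of $\bY$, let $F$ be as in \eqref{eq:var}, and choose $\beta<0$ with $y_F(\beta)=y$. By Lemmas \ref{lem:inv} and \ref{lem:p<2},
\[
\cJ(y)=\omega(\beta y^2)-F(\beta)\leq\omega(\beta y^2)-\Phi(\beta)\leq\cI_p(y).
\]
This proves the inequality. If $\cJ(y)=\cI_p(y)$, then $F(\beta)=\Phi(\beta)$, and the corresponding subsequence is incoherent by Lemma \ref{lem:p<2}. So if $\bY$ has rate $\cI_p(y)$ at $y$, every subsequence of $(P_n)$ has an incoherent subsequence, and $(P_n)$ is incoherent.\hfill$\Box$

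\subsection{Proof of Theorem \ref{thm:main}}

Let $\cJ$ be a limit rate function of $\bar\bY$, or of $\bY$ under assumption (i). In both cases $F=\Phi$ in Lemma \ref{lem:inv}. Hence $\cJ\geq\cI_p\geq0$ everywhere, and $\cJ=\cI_p$ at $y_0$ and at every point $y_\Phi(\beta)$. These points cover $(0,y_*)$. This proves the first assertion and the implication (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is clear, since $y_*\geq y_0$.

For $p<2$, (iii)$\Rightarrow$(i) is contained in Theorem \ref{thm:small}(b). Let $p>2$, assume (iii), and let $\cJ$ be a limit rate function of $\bY$. Since $\cJ(y_0)=0$ and $\omega$ is strictly increasing, the maximizer in \eqref{eq:var} is at most $y_0$ when $\beta<0$. For $\beta<0$ close to $0$, both $y_F(\beta)$ and $y_\Phi(\beta)$ therefore lie in $(y_0-\delta,y_0]$. On this interval $\bY$ and $\bar\bY$ have the same rates, so $F(\beta)=\Phi(\beta)$. Lemma \ref{lem:p>2} gives incoherence along the subsequence, and (i) follows as before.

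From now on let $p>2$. Put $K:=n^{1/p}\B_p^n\subset\sqrt n\,\B_2^n$ and $\xi:=n^{1/p}X^{(n)}$. Then $\bar Y_n$ is distributed as $\sqrt{V_n}\,|\xi|/\sqrt n$ with independent factors, and $|\xi|^2/n\to m$ in probability. The rate function of $\bar\bY$ is thus at most $\cD(y^2/m)=O((y-y_0)^2)$ near $y_0$. For $\beta>0$, the maximum in \eqref{eq:var} consequently exceeds $\omega(\beta y_0^2)$. Hence $y_\Phi(\beta)>y_0$, and so $y_*>y_0$.

Finally, suppose that $\bY$ satisfies the same full LDP as $\bar\bY$. For $\delta\in(0,1)$ put $q_n(\delta):=\Pro(|\xi|\geq(1-\delta)\sqrt n)$. Since $[1-\delta,1]^n\subset K$ and $\vol_n(K)\leq C^n$, we have $q_n(\delta)\geq(\delta/C)^n$. The rate function is therefore finite at points arbitrarily close to $1$. It follows that there are $x^{(n)}\in K$ with $|P_nx^{(n)}|\geq(1-o(1))\sqrt n$.

Let $\zeta:=2(p-1)/(p-2)$, or $\zeta:=2$ if $p=\infty$. H\"older's inequality gives
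\begin{equation}\label{eq:hol}
\|x\|_1/n\geq(|x|/\sqrt n)^\zeta,\qquad x\in K.
\end{equation}
Thus $x^{(n)}$ is within $o(\sqrt n)$ of its sign vector $v\in\{-1,1\}^n\subset K$, and $|v-P_nv|=o(\sqrt n)$. Hence $Y_n\geq\langle\xi,v\rangle/n-o(1)$.

Consider the caps $K(r):=\{x\in K:\langle x,v\rangle\geq(1-r)n\}$. By \eqref{eq:hol}, the set $\{x\in K:|x|\geq(1-\delta)\sqrt n\}$ is covered by the $2^n$ reflections of $K(\zeta\delta)$. The homothety with center $v$ and ratio $1/(4\zeta)$ maps $K(\zeta\delta)$ into $K(\delta/4)$. So, for large $n$,
\[
\Pro(Y_n\geq1-\delta/2)\geq(8\zeta)^{-n}q_n(\delta).
\]
On the other hand, $\Pro(\bar Y_n>1-\delta)\leq q_n(\delta)\,\Pro(V_n\geq(1-\delta)^2)$. A common LDP would force $\cD((1-\delta)^2)\leq\log(8\zeta)$ for all small $\delta$. This is false, because $\lambda<1$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

Now $K:=n^{1/p}\B_p^n$ contains $\sqrt n\,\B_2^n$. Let $\dim E=k$ and $0<y<1$. If $z\in E^\perp$ and $|z|\leq y\sqrt n$, then $z+(1-y)(K\cap E)\subset K$. Together with Brunn's principle this gives
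\[
(1-y)^n\vol_k(K\cap E)\leq\frac{\vol_n\{x\in K:|P_{E^\perp}x|\leq y\sqrt n\}}{\vol_{n-k}(y\sqrt n\,\B_2^{n-k})}\leq\vol_k(K\cap E).
\]
Let $y$ be small, and form $\cI_p$ with $1-\lambda$ in place of $\lambda$. For $E=E_n$, the numerator is at most $\vol_n(K)e^{-n\cI_p(y)+o(n)}$, because $\cJ\geq\cI_p$ and $\cI_p$ is non-increasing. For a minimizing $E$, with radius $y(1+y)$ in place of $y$, it is at least $\vol_n(K)e^{-n\cI_p(y)-o(n)}$ by Theorem \ref{thm:small}(b). The ratio of the two sections is thus at most $\big(\frac{1+y}{1-y}\big)^ne^{o(n)}$, and we let $y\to0$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:sym}}

Averaging over permutations shows that $K_n\subset n\B_1^n$, so Lemma \ref{lem:lap} applies. Pass to a subsequence along which $|P_n\xi|/\sqrt n$ and $|\bar P_n\xi|/\sqrt n$ both satisfy LDPs on $[0,\infty]$. For $\beta<0$, the quantities $\frac1n\log\E e^{\beta|P_n\xi|^2/2}$ and $\frac1n\log\E e^{\beta|\bar P_n\xi|^2/2}$ have a common limit $F(\beta)$. By \eqref{eq:below}, $F(\beta)\to0$ as $\beta\to0$.

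The first part of the proof of Lemma \ref{lem:reg} uses only symmetry and log-concavity. Hence $y(\beta):=\sqrt{2F'(\beta)}$ is continuous and non-decreasing, and it tends to $0$ as $\beta\to-\infty$. As in Lemma \ref{lem:inv}, with $\omega(u)=u/2$, both rate functions equal $\beta y(\beta)^2/2-F(\beta)$ at $y(\beta)$.

If $y>y(\beta)$ for all $\beta<0$, then letting $\beta\to0$ shows that both probabilities in the theorem are $e^{o(n)}$. Otherwise, let $\beta$ be the smallest solution of $y(\beta)=y$. By Markov's inequality, both probabilities are at most $\exp(n[F(\beta)-\beta y^2/2]+o(n))$. The lower bounds at the points $y(\beta')<y$, with $\beta'\uparrow\beta$, match this. Since the original subsequence was arbitrary, the theorem follows.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{APT} D. Alonso-Guti\'errez, J. Prochno and C. Th\"ale, Large deviations for high-dimensional random projections of $\ell_p^n$-balls, \emph{Adv. in Appl. Math.} 99 (2018); arXiv:1608.03863.

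\bibitem{BS} B. B. Bhattacharya and S. Sen, High temperature asymptotics of orthogonal mean-field spin glasses, \emph{J. Stat. Phys.} 162 (2016).

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976).

\bibitem{Cha} S. Chatterjee, Fluctuations of eigenvalues and second order Poincar\'e inequalities, \emph{Probab. Theory Related Fields} 143 (2009).

\bibitem{DK} A. S. Dalalyan and A. Karagulyan, User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient, \emph{Stochastic Process. Appl.} 129 (2019).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DLS} R. Dudeja, Y. M. Lu and S. Sen, Universality of approximate message passing with semirandom matrices, \emph{Ann. Probab.} 51 (2023).

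\bibitem{EMN} R. S. Ellis, J. L. Monroe and C. M. Newman, The GHS and other correlation inequalities for a class of even ferromagnets, \emph{Comm. Math. Phys.} 46 (1976).

\bibitem{ENT} A. Eskenazis, P. Nayar and T. Tkocz, Gaussian mixtures: entropy and geometric inequalities, \emph{Ann. Probab.} 46 (2018).

\bibitem{FMWW} Z. Fan, T. Misiakiewicz, L. Wang and G. G. Wen, Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model, arXiv:2607.10102.

\bibitem{GKR} N. Gantert, S. S. Kim and K. Ramanan, Large deviations for random projections of $\ell^p$ balls, \emph{Ann. Probab.} 45 (2017).

\bibitem{GRR} N. Gantert, K. Ramanan and F. Rembart, Large deviations for weighted sums of stretched exponential random variables, \emph{Electron. Commun. Probab.} 19 (2014).

\bibitem{HW} Y. Hariya and S. Watanabe, The Bou\'e--Dupuis formula and the exponential hypercontractivity in the Gaussian space, \emph{Electron. Commun. Probab.} 27 (2022).

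\bibitem{KLR} S. S. Kim, Y.-T. Liao and K. Ramanan, An asymptotic thin shell condition and large deviations for random multidimensional projections, \emph{Adv. in Appl. Math.} 134 (2022).

\bibitem{Kla} B. Klartag, A central limit theorem for convex sets, \emph{Invent. Math.} 168 (2007).

\bibitem{LRX} P. Lopatto, K. Ramanan and X. Xie, Quenched large deviation principles for random projections of $\ell_p^n$ balls, arXiv:2308.00649.

\bibitem{MP} J. Ma and L. Ping, Orthogonal AMP, \emph{IEEE Access} 5 (2017).

\bibitem{MPR} E. Marinari, G. Parisi and F. Ritort, Replica field theory for deterministic models II, \emph{J. Phys. A} 27 (1994).

\bibitem{Mec} E. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press, 2019.

\bibitem{NT} P. Nayar and T. Tkocz, Extremal sections and projections of certain convex bodies: a survey, in \emph{Harmonic Analysis and Convexity}, De Gruyter, 2023.

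\bibitem{OAI} OpenAI, All-temperature pressure for orthogonally invariant Ising spin glasses, preprint, 2026, github.com/openai/math.

\bibitem{PP} G. Parisi and M. Potters, Mean-field equations for spin models with orthogonal interaction matrices, \emph{J. Phys. A} 28 (1995).

\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{SZ} G. Schechtman and J. Zinn, On the volume of the intersection of two $L_p^n$ balls, \emph{Proc. Amer. Math. Soc.} 110 (1990).

\bibitem{WZF} T. Wang, X. Zhong and Z. Fan, Universality of approximate message passing algorithms and tensor networks, \emph{Ann. Appl. Probab.} 34 (2024).

\end{thebibliography}

\end{document}
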